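\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bP}{\mathbf P}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Linear forms in three logarithms]{Linear forms in three logarithms\\ without a degenerate case}
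\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the kit of Mignotte and Voutier for linear forms in three logarithms
and remove its degenerate case. One consequence is a lower bound in closed form
whose numerical constant is $171$. In their two worked examples, the bounds
$18\cdot10^{6}$ and $25\cdot10^{6}$ become $8400$ and $6400$. We also find the
exact multiplicity of the interpolation determinant and prove an asymptotic zero
estimate with the best possible constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

An unknown exponent in a diophantine equation is often bounded by means of a linear form
\[
\Lambda=b_{1}\log\alpha_{1}+b_{2}\log\alpha_{2}+b_{3}\log\alpha_{3}.
\]
Whether the equation can then be solved depends on the numerical quality of the
lower bound for $|\Lambda|$. Matveev's theorem \cite{Mat2} is linear in the logarithm
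of the coefficients, but for three logarithms its constant exceeds $10^{10}$.
Laurent's interpolation determinants \cite{L3,LMN,L5} give the square of that
logarithm with far smaller constants. They were applied to three logarithms by
Bennett {\it et al.} \cite{Ben-C} and by Bugeaud, Mignotte and Siksek \cite{BMS1,BMS2}.
The strongest such result known to us is the ``kit'' of Mignotte and Voutier
\cite[Theorem~2.1]{MV}. Recent work has gone in other directions. Lombardo \cite{Lom}
refines the method for special forms in two logarithms, and Chudnovsky \cite{Chu}
gives very strong but ineffective bounds for fixed rational $\alpha_{i}$.

The theorem of Mignotte and Voutier offers an alternative: either $|\Lambda|$ is not
too small, or the $b_{i}$'s are small, or they satisfy a linear relation with small
coefficients. This last, \emph{degenerate}, case needs a separate treatment, which
brings in an extra height factor and raises the exponent $2$ to $8/3$
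\cite[Section~5.3]{MV}. In \cite[Sections~1.4 and~1.5]{MV} they ask for three
improvements: the removal of the degenerate case, a better multiplicity estimate, and
a zero estimate with $K^{2}L$ in place of $3K^{2}L$.

Theorem~\ref{thm:main} below has no degenerate case, has much smaller constants, and
allows any complex $\alpha_{i}$'s with linearly independent logarithms.
Remark~\ref{rem:mult} settles the second question. For the third,
Theorem~\ref{thm:zero} shows that for large boxes and multiplicatively independent
$\alpha_{i}$'s the true constant is $1/2$.

\subsection{Changes to the kit}

As in \cite{MV}, we use the functions of Waldschmidt \cite[Section~7.4]{W}. We make
four changes.

\vspace*{1.0mm}
\noindent
(1) The interpolation points $n\in\bbZ^{3}$ are taken in an ellipsoid on which
$\sum n_{i}\log\alpha_{i}$ is small, and as near its centre as possible. For real
or imaginary logarithms, the radius $\rho$ in Schwarz' Lemma then costs a factor
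$\rho$ rather than $\rho^{3}$. The idea of confining exponents to such a thin region
comes from Matveev's work on Baker's method \cite{Mat1,Mat2}.

\vspace*{1.0mm}
\noindent
(2) The polynomial part of the determinant is written in a basis of $\bbZ^{3}/\bbZ b$.
The parameter measuring the $b_{i}$'s becomes linear in them instead of quadratic.

\vspace*{1.0mm}
\noindent
(3) The multiplicity is counted exactly. We also expand in powers of $\Lambda$, as
Laurent \cite{L5} does for two logarithms.

\vspace*{1.0mm}
\noindent
(4) Our zero lemma tolerates planes that contain many of the points. If a plane
contains too many, it carries a smaller determinant which gives the same bound
with the same parameters.

\subsection{Numerical results}

Corollary~\ref{cor:closed} needs no choice of parameters and replaces Matveev's
theorem as the first step of the kit. One then applies Theorem~\ref{thm:main} two or
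three times. For the examples of \cite{MV}, we obtain the following bounds for $p$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|} \hline
equation & Matveev & \cite{MV} & Corollary~\ref{cor:closed} & Theorem~\ref{thm:main} \\ \hline
$y^{p}=F_{n}$ & $1.8\cdot10^{12}$ & $18\cdot10^{6}$ & $170000$ & $8400$ \\ \hline
$x^{2}+7=y^{p}$ & $2.8\cdot10^{13}$ & $25\cdot10^{6}$ & $80000$ & $6400$ \\ \hline
\end{tabular}
\end{center}

\subsection{Future work}

Two things are not achieved here. First, Theorem~\ref{thm:zero} is only asymptotic,
so Theorem~\ref{thm:main} still rests on a zero lemma with the constant $3$. A version
of Theorem~\ref{thm:zero} for parameters of practical size remains to be found.
Secondly, our bound is still quadratic in the logarithm of the coefficients. Matveev's
bound is therefore better in the end, although for heights at least $1$ this does not
happen before that logarithm exceeds $10^{7}$.

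\subsection{Structure of this article}

The results are stated in Section~\ref{sect:result}. Section~\ref{sect:prelims}
estimates the determinant and proves the zero lemmas, and Section~\ref{sect:proof}
deduces Theorem~\ref{thm:main}. In Section~\ref{sect:how-to} we choose the parameters
and prove Corollary~\ref{cor:closed}. The examples are in Section~\ref{sect:eg}.
Theorem~\ref{thm:zero} is proved in Appendix~\ref{app}, on which nothing else depends.

\section{Results}
\label{sect:result}

\subsection{Conventions}

Let $\alpha_{1},\alpha_{2},\alpha_{3}$ be non-zero complex algebraic numbers, with
logarithms that are linearly independent over $\bbQ$. This includes both the real
case and the imaginary case of \cite{MV}. Let $b=(b_{1},b_{2},b_{3})\in\bbZ^{3}$ with
$\gcd(b_{1},b_{2},b_{3})=1$. For $n\in\bbR^{3}$, put
\[
w(n)=n_{1}\log\alpha_{1}+n_{2}\log\alpha_{2}+n_{3}\log\alpha_{3},
\qquad \alpha^{n}=e^{w(n)}, \qquad \Lambda=w(b).
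\]
We write $\h$ for the absolute logarithmic height and put
\[
\cD=\frac{[\bbQ(\alpha_{1},\alpha_{2},\alpha_{3}):\bbQ]}{[\bbR(\alpha_{1},\alpha_{2},\alpha_{3}):\bbR]},
\qquad a_{i}=2\cD\h(\alpha_{i})-\bigl|\log|\alpha_{i}|\bigr|.
\]

\subsection{Notation}
\label{subsect:notation}
\mbox{}

$\bullet$ $\rho\geq10$, $A_{1}$, $A_{2}$, $A_{3}$ and $E$ are positive real numbers with
\begin{equation}
\label{eq:weights}
(a_{1}/A_{1})^{2}+(a_{2}/A_{2})^{2}+(a_{3}/A_{3})^{2}+(\rho/E)^{2}\leq1.
\end{equation}

$\bullet$ Distances, volumes and (closed) balls in $\bbR^{3}$ refer to the Euclidean norm
\[
\|n\|^{2}=A_{1}^{2}n_{1}^{2}+A_{2}^{2}n_{2}^{2}+A_{3}^{2}n_{3}^{2}+E^{2}|w(n)|^{2}.
\]
Let $V$ be the covolume of $\bbZ^{3}$. If the logarithms are all real or all purely
imaginary, then
$V=A_{1}A_{2}A_{3}\left(1+E^{2}\sum|\log\alpha_{i}|^{2}/A_{i}^{2}\right)^{1/2}$. Put
\[
\kappa=\left(\frac{3V}{4\pi}\right)^{1/3},\qquad
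\mu=\frac12\Bigl(\sum_{i=1}^{3}\left(A_{i}^{2}+E^{2}|\log\alpha_{i}|^{2}\right)\Bigr)^{1/2}.
\]

$\bullet$ $K$ and $L$ are integers with $L\geq5$, $K\geq\max\{100,2L\}$ and $4\mid K$.
Put $N=K(K+1)L/2$,
\[
r_{1}=\max\bigl\{\kappa K^{1/3},(\kappa^{3}L/E)^{1/2}\bigr\},\quad
r_{2}=\kappa(2KL)^{1/3},\quad r_{3}=\kappa\left(3K^{2}(L-1)\right)^{1/3}
\]
and $r_{0}=r_{1}+r_{2}+2\mu$.

$\bullet$ $R$ and $B$ are real numbers with
\[
R\geq r_{3}+\frac54r_{0},\qquad
B\geq\max\left\{1,\frac{e^{11/3}R^{2}\|b\|}{K^{2}V}\right\}.
\]

$\bullet$ $x=(x_{1},x_{2}):\bbZ^{3}\to\bbZ^{2}$ is a surjective homomorphism with kernel $\bbZ b$.

\subsection{Main Theorem}

\begin{thm}
\label{thm:main}
Suppose that
\begin{equation}
\label{eq:min}
\|n\|\geq\frac{12R}{KL}\quad\text{for all non-zero $n\in\bbZ^{3}$},
\end{equation}
and that
\begin{equation}
\label{eq:o}
\frac{K(15L-16)}{48}\log\rho\geq0.231LR+\cD\left(\frac{K-1}{3}\log B+\log N\right)+1.
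\end{equation}
Then $|\Lambda|>\rho^{-KL/2}/L$.
\end{thm}

Condition~\eqref{eq:min} does not involve $b$. It holds, for instance, when each
$A_{i}$ is at least $12R/(KL)$, a quantity below $3.4$ in all our applications.

\begin{cor}
\label{cor:closed}
Suppose that the $\log\alpha_{i}$'s are all real or all purely imaginary. Let
$H_{i}\geq\max\{\cD\h(\alpha_{i}),|\log\alpha_{i}|,1\}$ and put
\[
b'=\frac{|b_{1}|}{H_{2}H_{3}}+\frac{|b_{2}|}{H_{1}H_{3}}+\frac{|b_{3}|}{H_{1}H_{2}}.
\]
Then
\[
\log|\Lambda|>-171\,H_{1}H_{2}H_{3}\,\bigl\lceil\max\{\cD\log b',\cD,10\}\bigr\rceil^{2}.
\]
\end{cor}

In our last result, the $\alpha_{i}$'s need not be algebraic, and only $b$ and $x$
keep their meaning from above.

\begin{thm}
\label{thm:zero}
For $0<\varepsilon\leq1\leq M$, there is a number $L_{0}=L_{0}(\varepsilon,M)$ with the
following property. Let $\alpha_{1},\alpha_{2},\alpha_{3}\in\bbC^{\times}$ be
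multiplicatively independent. Let $K,L\geq L_{0}$ and $1\leq R_{1},R_{2},R_{3}\leq MK$
be integers such that $R_{1}R_{2}R_{3}\geq\varepsilon K^{2}L$ and
\begin{equation}
\label{eq:width}
R_{1}|u_{1}|+R_{2}|u_{2}|+R_{3}|u_{3}|\geq9K
\quad\text{for all non-zero $u\in\bbZ^{3}$ with $u\cdot b=0$}.
\end{equation}
Put $\cB=\{n\in\bbZ^{3}:0\leq n_{i}\leq R_{i}\}$, and let $\Sigma\subset\bbZ^{3}$ be a
finite set with
\[
\card x(\Sigma)>K(K-1)L/2.
\]
Then no non-zero $P\in\bbC[X_{1},X_{2},Y]$, of total degree less than $K$ in
$X_{1},X_{2}$ and of degree less than $L$ in $Y$, vanishes at $(x(n),\alpha^{n})$ for
all $n\in\cB+\Sigma$.
\end{thm}

The constant $1/2$ cannot be lowered. Indeed, if $\Sigma$ and $\cB$ are cubes with about
$cK^{2}L$ and $\varepsilon K^{2}L$ points, where $c<1/2$ and $\varepsilon$ is small, then
$\cB+\Sigma$ has fewer points than $P$ has coefficients. A condition like
\eqref{eq:width} is also needed, since $P$ may be a product of parallel linear factors.

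\begin{rem}
Taken literally, the conjecture in \cite[Section~1.5]{MV} that all the constants in
\cite[Proposition~3.11]{MV} equal $1$ fails by lower order terms. Let $Z$ be a large
finite subset of $\{0\}\times\bbC\times\{1\}$ and $S_{m}=\{(j,0,2^{j}):0\leq j\leq m\}$.
The sets $S_{\max\{K,L\}}+Z$, $S_{KL}+Z$ and $Z$ satisfy the conjectured conditions. But
$(X_{1},Y)$ takes fewer than $(K+1)(L+1)$ values on their sum, so a non-zero
$P(X_{1},Y)$ of degrees at most $K$ and $L$ vanishes there.
\end{rem}

\section{Preliminaries}
\label{sect:prelims}

\subsection{Some lattice point inequalities}

\begin{lem}
\label{lem:count}
Let $r>0$, and let $\nu$ be the least norm of a non-zero point of $\bbZ^{3}$.

\noindent
{\rm (a)} If a compact set has $m$ times the covolume of a lattice as its volume, then
one of its translates contains at least $m$ lattice points.

\noindent
{\rm (b)} Every ball of radius $r+\mu$ contains more than $(r/\kappa)^{3}$ points of $\bbZ^{3}$.

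\noindent
{\rm (c)} A ball of radius $r$ contains at most $\pi r^{2}/\delta+\pi r/\nu+1$ points of
any coset of a sublattice of $\bbZ^{3}$ of rank $2$ and covolume $\delta$.

\noindent
{\rm (d)} On the integer points of a ball of radius $r$, the function $\alpha^{n}$ takes
no value more than $1+r/(\pi E)$ times.

\noindent
{\rm (e)} Let $\Gamma\subset\bbZ^{3}$ have rank at most $2$. If a ball centred at $0$
contains $m$ points of a coset of $\Gamma$, then it contains at least $m/2-1$ points of $\Gamma$.
\end{lem}

\begin{proof}
Part~(a) is Blichfeldt's principle, proved by averaging over the translates.

(b) Round the coordinates of a point of $\bbR^{3}$ to adjacent integers, independently
and without bias. The mean square distance moved is at most $\mu^{2}$, so each Voronoi
cell of $\bbZ^{3}$ lies within $\mu$ of its centre. The cells that meet the concentric
ball of radius $r$ cover it. Being polyhedra, they have total volume greater than
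$4\pi r^{3}/3=(r/\kappa)^{3}V$.

(c) If the points are collinear, there are at most $2r/\nu+1$. Otherwise apply Pick's
formula to their convex hull, which has area at most $\pi r^{2}$ and at most
$2\pi r/\nu$ lattice points on its boundary.

(d) At points with the same $\alpha^{n}$, the values of $w$ are distinct and congruent
modulo $2\pi i$, and they differ by at most $2r/E$.

(e) At least $m/4$ of the points are congruent modulo $2\Gamma$. The halves of their
differences lie in $\Gamma$ and in the ball, and there are at least $2(m/4)-1$ of them.
\end{proof}

\subsection{The interpolation determinant}
\label{subsect:det}

We treat two determinants together, with $d=2$ for the general case and $d=1$ for the
degenerate one. Let $\Gamma\subseteq\bbZ^{3}$ be a lattice of rank $d+1$ and covolume
$\delta$ that contains $b$. Let $x:\Gamma\to\bbZ^{d}$ be surjective with kernel $\bbZ b$.
Put $K_{2}=K$ and $K_{1}=3K/4$.

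The rows are indexed by the pairs $(k,\ell)$ with $k\in\bbN^{d}$, $k_{1}+\cdots+k_{d}<K_{d}$
and $0\leq\ell<L$. Their number is $N_{d}$, where $N_{2}=N$ and $N_{1}=K_{1}L$. Each
coordinate of $k$ has sum $S=N_{d}(K_{d}-1)/(d+1)$ over the rows. Given $N_{d}$ points
$n^{(j)}\in\Gamma$, we put, in multi-index notation,
\[
\Delta=\det\left(\binom{x(n^{(j)})}{k}\alpha^{\ell n^{(j)}}\right).
\]

Suppose that $c\in\bbR\Gamma$ and $r,s>0$ are such that
\begin{equation}
\label{eq:points}
\|n^{(j)}-c\|\leq\frac{\|b\|}{2},\qquad
\operatorname{dist}(n^{(j)},c+\bbR b)\leq r,\qquad
\frac{1}{N_{d}}\sum_{j}\|n^{(j)}-c\|^{2}\leq s^{2}.
\end{equation}
Put $w_{j}=w(n^{(j)}-c)$. Let $s_{0}$ be the root mean square of the $|w_{j}|$, and let
$s_{i}$ be that of the $i$-th coordinates of the $n^{(j)}-c$. By \eqref{eq:weights} and
the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:CS}
a_{1}s_{1}+a_{2}s_{2}+a_{3}s_{3}+\rho s_{0}\leq s.
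\end{equation}
The numbers $\lambda=\ell-(L-1)/2$ have sum $0$ over the rows, and root mean square
less than $L/\sqrt{12}$. We also put
\begin{gather*}
\gamma_{2}=\frac{K(15L-16)}{48},\qquad\gamma_{1}=\frac{K(17L-18)}{48},\\
B_{2}=\frac{e^{11/3}r^{2}\|b\|}{K^{2}\delta},\qquad B_{1}=\frac{2er\|b\|}{K_{1}\delta},\qquad
C_{d}=\frac{K_{d}-1}{d+1}\log B_{d}+\log N_{d}.
\end{gather*}

Let $W$ be the orthogonal complement of $b$ in $\bbR\Gamma$, and write
$n^{(j)}-c=\tau_{j}b+v_{j}$ with $v_{j}\in W$. Then $|\tau_{j}|\leq1/2$ and $\|v_{j}\|\leq r$.
Choose a unitary basis $\xi=(\xi_{1},\ldots,\xi_{d})$ of the complex-valued linear forms
on $W$ such that $w=\theta\xi_{1}$ on $W$ for some $\theta\in\bbC$. Then
\[
|\xi_{i}(v_{j})|\leq r\qquad\text{and}\qquad w_{j}=\theta\xi_{1}(v_{j})+\tau_{j}\Lambda.
\]

\begin{lem}
\label{lem:basis}
There is a number $Q>0$ with $N_{d}!\,Qr^{dS}\leq e^{N_{d}C_{d}}$ such that, for all
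complex numbers $e_{\ell,j}$,
\[
\left|\det\left(\binom{x(n^{(j)})}{k}e_{\ell,j}\right)\right|
=Q\left|\det\left(\xi(v_{j})^{k}e_{\ell,j}\right)\right|.
\]
\end{lem}

\begin{proof}
The projection of $\Gamma$ to $W$ has covolume $\delta/\|b\|$. So $x(n^{(j)})$ is an
affine function of $\xi(v_{j})$ whose linear part has determinant of modulus
$\|b\|/\delta$. The passage from the polynomials $\binom{x}{k}$ to the monomials
$\xi^{k}$ is block triangular with respect to the total degree. This gives the identity
with $Q=(\|b\|/\delta)^{S}/\prod k!$, the product being over all the rows.

For $d=2$, we use the inequality
\[
\Bigl(\prod_{m=1}^{K-1}(m!)^{K-m}\Bigr)^{12/(K^{3}-K)}\geq K^{2}e^{-11/3}
\]
of \cite[Lemma~3.5(a)]{MV}. It says that $\prod k!\geq(K^{2}e^{-11/3})^{S}$.
For $d=1$, give each integer $k$ with $1\leq k<K_{1}$ the weight $k$. The weighted
geometric mean of these integers is at least their weighted harmonic mean, which is
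$K_{1}/2$. Since $k!\geq(k/e)^{k}$, we get $\prod k!\geq(K_{1}/(2e))^{S}$.
In both cases $Qr^{dS}\leq B_{d}^{S}$.
\end{proof}

For a place $v$ of $\bbQ(\alpha_{1},\alpha_{2},\alpha_{3})$, let $|\cdot|_{v}$ extend the
usual absolute value on $\bbQ_{v}$, and put
$M_{v}=\frac{L-1}{2}\sum_{j}\log|\alpha^{n^{(j)}}|_{v}$. The place given by the
inclusion in $\bbC$ is denoted by $\infty$.

\subsection{An upper bound for $|\Delta|$}

\begin{prop}
\label{prop:upper}
If $|\Lambda|\leq\rho^{-KL/2}/L$, then
\[
\log|\Delta|\leq M_{\infty}+N_{d}\left(C_{d}+\frac{L\rho s_{0}}{\sqrt{12}}+\frac12-\gamma_{d}\log\rho\right).
\]
\end{prop}

\begin{proof}
Put $T=KL/2$ and
\[
\Psi(z)=\det\left(\xi(v_{j})^{k}\exp\left(\lambda\left(z\theta\xi_{1}(v_{j})+z^{T}\tau_{j}\Lambda\right)\right)\right).
\]
Since the $\lambda$'s have sum $0$, Lemma~\ref{lem:basis} gives $|\Delta|=e^{M_{\infty}}Q|\Psi(1)|$.

The exponent equals $\lambda zw_{j}+\lambda(z^{T}-z)\tau_{j}\Lambda$. For $|z|=\rho$, its
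second term has modulus at most $L\rho^{T}|\Lambda|/2\leq1/2$. Expanding the determinant
and applying the Cauchy--Schwarz inequality to each term, we obtain
\[
Q\max_{|z|=\rho}|\Psi(z)|\leq\exp\left(N_{d}\left(C_{d}+L\rho s_{0}/\sqrt{12}+1/2\right)\right).
\]
By Schwarz' Lemma, it remains to show that $\ord_{z=0}\Psi\geq N_{d}\gamma_{d}$.

Multiply each row by $z^{k_{1}}$, which multiplies $\Psi$ by $z^{S}$. The row $(k,\ell)$
becomes a series, with constant coefficients, in the vectors
\[
z^{a+Tm}\left(\xi_{1}(v_{j})^{a}\xi_{2}(v_{j})^{k_{2}}\tau_{j}^{m}\right)_{j},\qquad(a,m)\in\bbN^{2},
\]
where the factor $\xi_{2}^{k_{2}}$ is absent if $d=1$. In a non-zero term of the
multilinear expansion, rows with the same $k_{2}$ must use different pairs $(a,m)$.
The function $a+Tm$ takes each of the values $0,\ldots,T-1$ once and each of
$T,\ldots,2T-1$ twice. So its sum over $q\leq2T$ different pairs is at least
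\[
\Theta(q)=\frac{q(q-1)}{2}-\frac{\max\{q-T,0\}^{2}}{4}.
\]

For $d=2$, there are $(K-k_{2})L$ rows with a given $k_{2}$. Hence
\begin{align*}
\frac{\ord_{z=0}\Psi}{N}\geq\frac1N\Bigl(\sum_{i=1}^{K}\Theta(iL)-S\Bigr)
&=\frac{L(2K+1)}{6}-\frac12-\frac{L(K+2)}{48}-\frac{K-1}{3}\\
&=\gamma_{2}+\frac L8-\frac16\geq\gamma_{2}.
\end{align*}
For $d=1$, we have $(\Theta(N_{1})-S)/N_{1}=3K(L-1)/8-KL/48=\gamma_{1}$.
\end{proof}

\begin{rem}
\label{rem:mult}
If the terms in $\Lambda$ are omitted, then for $d=2$ this count gives the order
$N(L-1)(2K+1)/6$. For $\theta\neq0$ and general points $v_{j}$, this is the exact order.
Indeed, for fixed $k_{2}$ the $q=(K-k_{2})L$ functions $t^{k_{1}}e^{\lambda\theta t}$ are a
basis of solutions of a differential equation of order $q$ with constant coefficients.
They can therefore be recombined to have orders $0,\ldots,q-1$ at $t=0$. The
coefficient in question is then a non-zero multiple of a determinant of distinct
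monomials, which does not vanish at general points. In the normalisation of
\cite{MV}, the main term $KL/2$ thus becomes $2KL/3$. The value $KL$ suggested in
\cite[Section~1.5]{MV} cannot come from a multiplicity estimate valid for arbitrary points.
\end{rem}

\subsection{A lower bound for $|\Delta|$}

Give each place the weight equal to its local degree divided by that of $\infty$.
The archimedean places then have total weight $\cD$, and the weighted sum of
$\bigl|\log|\alpha_{i}|_{v}\bigr|$ over $v\neq\infty$ is $a_{i}$.

\begin{prop}
\label{prop:lower}
If $\Delta\neq0$, then
\[
\log|\Delta|\geq M_{\infty}-N_{d}\left((\cD-1)C_{d}+\frac{L}{\sqrt{12}}(a_{1}s_{1}+a_{2}s_{2}+a_{3}s_{3})\right).
\]
\end{prop}

\begin{proof}
For any matching of the rows with the columns, we have
\[
\sum\ell\log|\alpha^{n^{(j)}}|_{v}
=M_{v}+\sum_{i=1}^{3}\log|\alpha_{i}|_{v}\sum\lambda\,(n^{(j)}-c)_{i}
\leq M_{v}+\frac{N_{d}L}{\sqrt{12}}\sum_{i=1}^{3}s_{i}\bigl|\log|\alpha_{i}|_{v}\bigr|.
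\]
At a finite place the right-hand side bounds $\log|\Delta|_{v}$, because the binomial
coefficients are integers. At an archimedean place it does so after $N_{d}C_{d}$ is added,
by Lemma~\ref{lem:basis}. Now sum over $v\neq\infty$, and apply the product formula to
$\Delta$ and to $\prod_{j}\alpha^{n^{(j)}}$.
\end{proof}

We shall also need Liouville's inequality in the following form.

\begin{lem}
\label{lem:Liou}
For non-zero $n\in\bbZ^{3}$, we have
\[
|w(n)|\geq2^{-\cD}\exp\Bigl(-\frac12\sum a_{i}|n_{i}|\Bigr)\geq2^{-\cD}e^{-\|n\|/2}.
\]
\end{lem}

\begin{proof}
We may assume that $0<|w(n)|\leq1$, so that $\beta=\alpha^{n}\neq1$. The quantity
$|\beta-1|_{v}/|\beta|_{v}^{1/2}$ is at most $\exp\left(\frac12\bigl|\log|\beta|_{v}\bigr|\right)$
at a finite place, and at most twice this at an archimedean one. At $\infty$ it equals
$|2\sinh(w(n)/2)|\leq2|w(n)|$. The product formula gives the first inequality, and
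\eqref{eq:weights} gives the second.
\end{proof}

\subsection{Synthesis}

Propositions~\ref{prop:upper} and~\ref{prop:lower}, together with \eqref{eq:CS}, give
the following.

\begin{prop}
\label{prop:synth}
If \eqref{eq:points} holds, $\Delta\neq0$ and $|\Lambda|\leq\rho^{-KL/2}/L$, then
\[
\gamma_{d}\log\rho\leq\frac{Ls}{\sqrt{12}}+\cD C_{d}+\frac12.
\]
\end{prop}

\subsection{A zero lemma}

Let $G=\bbC^{2}\times\bbC^{\times}$, written additively, with projections $x$ and $y$.
We cut by successive translates, in the manner of Masser \cite{Mas}, Gouillon \cite{G}
and Laurent \cite[Appendix~A]{MV}. The difference is that we do not try to remove the
obstructing cosets. We count the points on them instead.

\begin{prop}
\label{prop:zero}
Let $D_{0}$ and $D_{1}$ be positive integers. Let $\Sigma_{1},\Sigma_{2},\Sigma_{3}$ be
finite subsets of $G$, on each of which $x$ is injective, with $0\in\Sigma_{2}$.
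Suppose that

\noindent
{\rm (i)} $\card\Sigma_{1}>D_{0}$ and $\card y(\Sigma_{1})>D_{1}$;

\noindent
{\rm (ii)} $\card\Sigma_{2}>2D_{0}(D_{1}+1)$, and whenever a line through the origin
contains at most $D_{1}$ points of $x(\Sigma_{2})$, each line parallel to it contains at
most $2D_{1}+2$;

\noindent
{\rm (iii)} $\card\Sigma_{3}>3D_{0}^{2}D_{1}$, no line contains more than $2D_{0}D_{1}$
points of $x(\Sigma_{3})$, and $y$ takes no value more than $D_{0}$ times on $\Sigma_{3}$.

Then no non-zero $P\in\bbC[X_{1},X_{2},Y]$, of total degree at most $D_{0}$ in
$X_{1},X_{2}$ and of degree at most $D_{1}$ in $Y$, vanishes on $\Sigma_{1}+\Sigma_{2}+\Sigma_{3}$.
\end{prop}

\begin{proof}
Suppose that $P$ exists. After a translation, we may assume that $0\in\Sigma_{1}$.
We measure degrees with the divisor class of bidegree $(D_{0},D_{1})$ on
$\bP^{2}\times\bP^{1}$, for which $G$ has degree $3D_{0}^{2}D_{1}$. Call a subvariety
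\emph{special} if it is a point, a vertical line $\{x\}\times\bbC^{\times}$, a horizontal
line $(\text{line})\times\{y\}$, or a \emph{plane}, by which we mean
$(\text{line})\times\bbC^{\times}$. These have degrees $1$, $D_{1}$, $D_{0}$ and $2D_{0}D_{1}$.
By (iii), a special variety contains no more points of $\Sigma_{3}$ than its degree.

Let $Z\subset G$ be the set of common zeros of the $P(\cdot+\sigma)$ for
$\sigma\in\Sigma_{1}$. Recall that an algebraic subgroup of $G$ is the product of a
linear subspace of $\bbC^{2}$ and a subgroup of $\bbC^{\times}$.

\vspace*{1.0mm}
\emph{Every irreducible surface $F\subseteq Z$ is a plane.} All the $F+\sigma$ with
$\sigma\in\Sigma_{1}$ are components of $P=0$. If $F$ is the product of a curve other than
a line with $\bbC^{\times}$, they are distinct, which contradicts $\card\Sigma_{1}>D_{0}$.
If $F$ is not stable under $\bbC^{\times}$, let $m$ be the order of its stabiliser in
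$\bbC^{\times}$. Its equation then has degree at least $m$ in $Y$, and at least
$\card y(\Sigma_{1})/m$ of the translates are distinct. This contradicts
$\card y(\Sigma_{1})>D_{1}$.

Let $k\leq D_{0}$ be the number of planes in $Z$. Divide the $P(\cdot+\sigma)$ by their
greatest common divisor and apply B\'ezout's theorem to two general linear combinations
of the quotients. This shows that $Z$ contains at most $2(D_{0}-k)D_{1}$ irreducible
curves that are neither vertical lines nor contained in these $k$ planes.

\vspace*{1.0mm}
\emph{An irreducible non-special curve $C$ with $C+\Sigma_{2}\subseteq Z$ lies in a plane
on which $P$ vanishes.} Suppose not. The stabiliser of $C$ is finite, so the $C+\sigma$
with $\sigma\in\Sigma_{2}$ are distinct. We claim that each plane contains at most
$2D_{1}+2$ of them. This is clear if $C$ lies in no plane. Otherwise $C$ lies in exactly
one plane $\Pi$. The translates lying in $\Pi$ correspond to distinct factors of
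$P|_{\Pi}\neq0$ that involve $Y$, so there are at most $D_{1}$ of them. The claim now
follows from (ii). Hence
\[
\card\Sigma_{2}\leq2(D_{0}-k)D_{1}+(2D_{1}+2)k\leq2D_{0}(D_{1}+1),
\]
contrary to (ii).

\vspace*{1.0mm}
Now list the components of $P=0$. They cover $\Sigma_{3}$ and have total degree at most
$3D_{0}^{2}D_{1}$. Let $F$ be a non-special member of the list. If $F$ lies in a plane on
which $P$ vanishes, delete $F$, since that plane is in the list. Otherwise, by the two
statements above, some $P(\cdot+\sigma)$ with $\sigma\in\Sigma_{1}+\Sigma_{2}$ does not vanish
on $F$. We then replace $F$ by the components of its intersection with $P(\cdot+\sigma)=0$.
The list still covers $\Sigma_{3}$, and by B\'ezout's theorem its total degree has not
increased. The process ends with special varieties only. So
$\card\Sigma_{3}\leq3D_{0}^{2}D_{1}$, contrary to (iii).
\end{proof}

\subsection{Degeneracies}

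Here we use Nesterenko's zero lemma from \cite{LMN}, whose proof we recall.

\begin{lem}
\label{lem:Nest}
Let $\Sigma_{1},\Sigma_{2}\subset\bbC\times\bbC^{\times}$ with $\card y(\Sigma_{1})\geq L$ and
$\card x(\Sigma_{2})>(K_{1}-1)L$. No non-zero $P(X,Y)$ with $\deg_{X}P<K_{1}$ and
$\deg_{Y}P<L$ vanishes on $\Sigma_{1}+\Sigma_{2}$.
\end{lem}

\begin{proof}
Write $P=\sum_{i}P_{i}(X)Y^{\ell_{i}}$ with every $P_{i}\neq0$. By Vandermonde's theorem,
there are points $(x_{j},y_{j})\in\Sigma_{1}$ with $\det(y_{j}^{\ell_{i}})\neq0$. The polynomial
$\det(P_{i}(X+x_{j})y_{j}^{\ell_{i}})$ then has a non-zero leading coefficient and degree at
most $(K_{1}-1)L$. If $P$ vanished on $\Sigma_{1}+\Sigma_{2}$, this polynomial would vanish
on $x(\Sigma_{2})$.
\end{proof}

Condition~\eqref{eq:o} implies that $R<1.353K\log\rho$. Since $E\geq\rho\geq10$, it follows that
\begin{equation}
\label{eq:RE}
R/(\pi E)<K/10.
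\end{equation}

\begin{prop}
\label{prop:degen}
Suppose that \eqref{eq:o} holds and that $\|b\|>2R$. If $b$ lies in a lattice
$\Gamma\subset\bbZ^{3}$ of rank $2$ and covolume $\delta\leq3\pi R^{2}/(4KL)$, then
$|\Lambda|>\rho^{-KL/2}/L$.
\end{prop}

\begin{proof}
Let $\cE\subset\bbR\Gamma$ be the solid ellipse with semi-axis $3R/4$ along $b$ and other
semi-axis $r'=KL\delta/(\pi R)\leq3R/4$. Its area is $K_{1}L\delta$. By
Lemma~\ref{lem:count}(a), some translate of $\cE$ contains at least $K_{1}L$ points of
$\Gamma$. They give distinct values of $x:\Gamma\to\bbZ$, because $\|b\|>2R$. Likewise,
some translate of $\frac15\cE$ contains at least $0.03KL$ points of $\Gamma$. By
Lemma~\ref{lem:count}(d) and \eqref{eq:RE}, no value of $\alpha^{n}$ occurs there more than
$1+0.015K\leq0.03K$ times. So at least $L$ values occur.

By Lemma~\ref{lem:Nest}, there is a non-zero determinant $\Delta$ with $d=1$ whose points
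lie in a translate of $\frac65\cE$. Thus \eqref{eq:points} holds with $r=6r'/5$ and $s=0.9R$.
From $R\geq r_{3}$ we get $V\leq4\pi R^{3}/(9K^{2}(L-1))$, and so
\[
B_{1}<3L\|b\|/R<28(L-1)\|b\|/R\leq B.
\]
We also have
\[
\gamma_{1}\geq\frac98\gamma_{2},\qquad\frac{0.9}{\sqrt{12}}<\frac98\cdot0.231,\qquad
\frac{K_{1}-1}{2}\leq\frac98\cdot\frac{K-1}{3},\qquad N_{1}\leq N.
\]
Multiplying \eqref{eq:o} by $9/8$ therefore gives $\gamma_{1}\log\rho>Ls/\sqrt{12}+\cD C_{1}+1/2$.
The result follows from Proposition~\ref{prop:synth}.
\end{proof}

\section{Proof of Main Result}
\label{sect:proof}

If $\|b\|\leq2R$, then Lemma~\ref{lem:Liou} and \eqref{eq:o} give
\[
-\log|\Lambda|\leq R+\cD\log2<0.231LR+\cD\log N<(KL/2)\log\rho.
\]
So we assume that $\|b\|>2R$. Then $x$ is injective on the integer points of every ball
of radius at most $R$. By Proposition~\ref{prop:degen}, we may also assume that every
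sublattice of rank $2$ containing $b$ has covolume greater than $3\pi R^{2}/(4KL)$.

Let $D_{1}=L-1$, let $D_{0}$ be an integer with $K/2\leq D_{0}\leq K-1$, and put
$t=(D_{0}/K)^{2/3}$, so that $0.629<t<1$. By Lemma~\ref{lem:count}(a), some ball of radius
$r_{1}$, with centre $c_{1}$ say, contains at least $(r_{1}/\kappa)^{3}$ integer points. We
also use the ball of radius $r_{2}+\mu$ about $0$ and the ball of radius $tr_{3}+\mu\leq tR$
about $-c_{1}$. Let $\Sigma_{1}$, $\Sigma_{2}$ and $\Sigma_{3}$ be the images of the integer
points of these three balls under $n\mapsto(x(n),\alpha^{n})$. We check the conditions of
Proposition~\ref{prop:zero}.

\vspace*{1.0mm}
For (i), we have $\card\Sigma_{1}\geq K$. By Lemma~\ref{lem:count}(d) and $K\geq2L$,
\[
\frac{1}{\card y(\Sigma_{1})}\leq\frac{\kappa^{3}}{r_{1}^{3}}+\frac{\kappa^{3}}{\pi Er_{1}^{2}}
\leq\frac1K+\frac{1}{\pi L}<\frac1L.
\]

Condition~(ii) follows from parts (b) and (e) of Lemma~\ref{lem:count}.

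For (iii), Lemma~\ref{lem:count}(b) gives $\card\Sigma_{3}>(tr_{3}/\kappa)^{3}=3D_{0}^{2}D_{1}$.
By Lemma~\ref{lem:count}(d) and \eqref{eq:RE}, no value of $y$ occurs more than
$1+K/10\leq D_{0}$ times. If a line contains two points of $x(\Sigma_{3})$, then its inverse
image in $\bbZ^{3}$ is a coset of a lattice of rank $2$ containing $b$. By
Lemma~\ref{lem:count}(c), \eqref{eq:min} and $KL\geq500$, the number of points on the line
is at most
\[
\frac43t^{2}KL+\frac{\pi}{12}tKL+1
\leq t^{3/2}KL\left(\frac43t^{1/2}+\frac{\pi}{12}t^{-1/2}+\frac{t^{-3/2}}{500}\right).
\]
The last factor is a convex function of $t^{1/2}$, and is less than $1.6$ at $t=0.629$ and
at $t=1$. So the number is less than $1.6D_{0}L\leq2D_{0}D_{1}$, as required.

\vspace*{1.0mm}
Now take $d=2$ and $\Gamma=\bbZ^{3}$ in Subsection~\ref{subsect:det}, and form the matrix
with one column for every $n\in\bbZ^{3}$. By Proposition~\ref{prop:zero}, the columns with
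$\|n\|\leq r_{0}+tr_{3}$ have rank at least $(D_{0}+1)(D_{0}+2)L/2$. For $D_{0}=K-1$ this is $N$.
Go through $\bbZ^{3}$ in order of increasing norm, keeping each column that is independent
of those before it. We obtain points $n^{(1)},\ldots,n^{(N)}$ with $\Delta\neq0$.

Given $j$, take the least $D_{0}\geq K/2$ with $j\leq(D_{0}+1)(D_{0}+2)L/2$. Either $t^{3}=1/4$,
or $j-1\geq D_{0}(D_{0}+1)L/2\geq t^{3}N$. Hence
\[
\|n^{(j)}\|\leq r_{0}+r_{3}\max\{1/4,(j-1)/N\}^{1/3}\leq R.
\]
Since $\int_{0}^{1}\max\{1/4,u\}^{2/3}\,du=0.6396\ldots$, the root mean square of the
$\|n^{(j)}\|$ is at most $r_{0}+0.8r_{3}\leq0.8R$. So \eqref{eq:points} holds with $c=0$,
$r=R$ and $s=0.8R$, and we have $B_{2}\leq B$. As $0.8/\sqrt{12}<0.231$,
condition~\eqref{eq:o} gives $\gamma_{2}\log\rho>Ls/\sqrt{12}+\cD C_{2}+1/2$.
Proposition~\ref{prop:synth} now shows that $|\Lambda|>\rho^{-KL/2}/L$. \qed

\section{How to use Theorem~\ref{thm:main}}
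\label{sect:how-to}

\subsection{The choice of parameters}

For real or imaginary logarithms, a good start is to take $\rho$ between $30$ and $50$
and $E$ near $\sqrt3\rho$, and to choose the $A_{i}$'s so that $V$ is small subject to
\eqref{eq:weights}. One then takes $L$ near $\cD\log B$, and $K$ as small as \eqref{eq:o}
allows. The following choice works for all such linear forms.

\subsection{Proof of Corollary~\ref{cor:closed}}

Put $\Omega=H_{1}H_{2}H_{3}$ and
\[
\rho=30,\quad A_{i}=3\sqrt2H_{i},\quad L=\lceil\max\{\cD\log b',\cD,10\}\rceil,\quad K=4\lceil25\Omega L\rceil.
\]
Define $E$ by $E^{2}\sum|\log\alpha_{i}|^{2}/A_{i}^{2}=450$. Then $E^{2}\geq2700$. Since
$a_{i}\leq2H_{i}$, condition~\eqref{eq:weights} holds. We have
\[
V=54\sqrt{902}\,\Omega>1621\Omega,\qquad\kappa^{3}<387.2\Omega,\qquad
2\mu\leq\sqrt{453}\max A_{i}<90.3\Omega.
\]
From $K\geq100\Omega L$ and $L\geq10$, we find that
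\[
\frac{r_{1}}{K}<0.0729,\quad\frac{r_{2}}{K}<0.1979,\quad\frac{2\mu}{K}<0.0903,\quad
\frac{r_{3}}{K}<2.265\left(1-\frac{1}{3L}\right).
\]
So we may take $R=(2.717-0.755/L)K$. Then $12R/(KL)<3.3<A_{i}$, which gives \eqref{eq:min}.

By Lemma~\ref{lem:Liou}, $E\leq90H_{1}/|\log\alpha_{1}|\leq90H_{1}2^{\cD}e^{H_{1}}$. So the
corollary certainly holds if $E|\Lambda|>1$. Otherwise $\|b\|\leq\sqrt{19}\,\Omega b'$, and
we may take $B=0.78\max\{b',e\}$. Since $K\geq1000$ and $N\leq K^{3}/100$, we have
$\log N<0.017K$. Therefore
\[
\cD\left(\frac{K-1}{3}\log B+\log N\right)\leq\frac{K\cD}{3}\log\max\{b',e\}\leq\frac{KL}{3}.
\]
After division by $KL$, the right-hand side of \eqref{eq:o} is less than $0.962-0.174/L$,
and the left-hand side exceeds $1.062-1.134/L$. So \eqref{eq:o} holds, as $L\geq10$. Finally,
\[
-\log|\Lambda|<\tfrac12(100\Omega L+4)L\log30+\log L<171\Omega L^{2}.
\]
This proves the corollary. \qed

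\section{Examples}
\label{sect:eg}

Both equations below were solved completely in \cite{BMS1,BMS2}, and they serve here only
for comparison. We start from the same linear forms and the same auxiliary facts as
\cite[Section~6]{MV}. In this section $x$ and $y$ denote the unknowns. Given a bound
$p<p_{0}$, we take
\[
K=4\lceil mL\log(y)/4\rceil\qquad\text{and}\qquad R=cK,
\]
with $L$, $m$ and $c$ as in the tables. The columns ``left'' and ``right'' give a lower
bound for the left-hand side of \eqref{eq:o} and an upper bound for its right-hand side,
each divided by $K$.

\subsection{Example~1: $y^{p}=F_{n}$}

\begin{thm}
If a Fibonacci number equals $y^{p}$, with $y>1$ and $p$ prime, then $p<8400$.
\end{thm}

\begin{proof}
Suppose that $p\geq8400$. Put $\omega=(1+\sqrt5)/2$ and write $n=kp-q$ with $0\leq q<p$.
By \cite[Proposition~10.1 and Section~13]{BMS1}, we have $\log y>10^{20}$, and
\[
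\Lambda=q\log\omega+\log\sqrt5-p\log(\omega^{k}/y)
\quad\text{satisfies}\quad\log|\Lambda|<-2p\log y+1.
\]
The logarithms are linearly independent, since $F_{n}$ has a prime factor other than $5$
by Carmichael's theorem. Here $\cD=2$, $a_{1}=\log\omega$, $a_{2}=3\log\sqrt5$,
$|\log\alpha_{3}|<1$ and $a_{3}\leq4\h(\alpha_{3})<4\log y+2$.

Corollary~\ref{cor:closed}, with $(H_{1},H_{2},H_{3})=(1,1.61,2\log y+1)$, gives
$p<276(2\log(0.63p)+1)^{2}$. Hence $p<170000$.

Now take $\rho=50$, $E=86.7$ and $(A_{1},A_{2},A_{3})=(1.67,4.83,6.93\log y)$, which satisfy
\eqref{eq:weights}. Then $1614<V/\log y<1614.1$ and $r_{1}+r_{2}<10^{-6}K$. It is therefore
enough to have
\[
c\geq\left(\frac{1156.1(L-1)}{mL}\right)^{1/3}+\frac{8.7}{mL}\qquad\text{and}\qquad B=0.168c^{2}p_{0}.
\]
A non-zero integer vector has norm at least $4.83$, since $E\log\omega>4.83$. So
\eqref{eq:min} holds. Theorem~\ref{thm:main} gives $p<mL^{2}\log(50)/4+1$.

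\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|} \hline
$p_{0}$ & $L$ & $m$ & $c$ & left & right & new bound for $p$ \\ \hline
$170000$ & $19$ & $38$ & $3.08$ & $21.923$ & $21.859$ & $13500$ \\ \hline
$13500$ & $15$ & $41$ & $2.99$ & $17.033$ & $16.973$ & $9100$ \\ \hline
$9100$ & $15$ & $38$ & $3.07$ & $17.033$ & $17.022$ & $8400$ \\ \hline
\end{tabular}
\end{center}
The last row is a contradiction.
\end{proof}

\subsection{Example~2: $x^{2}+7=y^{p}$}

\begin{thm}
If $x^{2}+7=y^{p}$, with $x,y\in\bbZ$ and $p$ prime, then $p<6400$.
\end{thm}

\begin{proof}
Suppose that $p\geq6400$. By \cite{BMS2} (see \cite[Section~6.2]{MV}), we have
$y\geq(\sqrt p-1)^{2}$, so that $\log y>8.67$, and there is a linear form
\[
\Lambda=p\log\alpha_{1}+2\log\alpha_{2}+q\pi i\quad\text{with}\quad
\log|\Lambda|<-\frac p2\log y+\log(2.2\sqrt7).
\]
Here $|q|<p$, and $\alpha_{1},\alpha_{2}\in\bbQ(\sqrt{-7})$ have modulus $1$, with
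\[
\h(\alpha_{1})\leq\tfrac12\log y,\quad|\log\alpha_{1}|\leq\tfrac{\pi}{2},\quad
\h(\alpha_{2})=\tfrac12\log2,\quad|\log\alpha_{2}|=0.7227\ldots.
\]
By the Ramanujan--Nagell theorem, $y$ has an odd prime factor. Above it, $\alpha_{2}$ is a
unit and $\alpha_{1}$ is not, so the logarithms are linearly independent. We have $\cD=1$,
$a_{1}\leq\log y$, $a_{2}=\log2$ and $a_{3}=0$.

Corollary~\ref{cor:closed}, with $(H_{1},H_{2},H_{3})=(\frac12\log y,1,\pi)$, gives
$p<538\max\{\log(0.56p)+1,10\}^{2}$. Hence $p<80000$.

Now take $\rho=30$, $E=52$ and $(A_{1},A_{2},A_{3})=(1.74\log y,1.21,0.1)$, which satisfy
\eqref{eq:weights}. Then $344<V/\log y<344.02$ and $2\mu<21.58\log y$. It is enough to have
\[
c\geq\left(\frac{246.4(L-1)}{mL}\right)^{1/3}
+\frac54\left(\left(1+(2L)^{1/3}\right)\left(\frac{9.48}{m^{2}L^{2}}\right)^{1/3}+\frac{21.58}{mL}\right)
\]
and $B=0.198c^{2}p_{0}$. A non-zero integer vector $n$ has $n_{1}\neq0$, or $|n_{2}|\geq3$, or
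$|w(n)|>0.72$. So its norm exceeds $3.6$, and \eqref{eq:min} holds. Theorem~\ref{thm:main}
gives $p<mL^{2}\log30+20$.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|} \hline
$p_{0}$ & $L$ & $m$ & $c$ & left & right & new bound for $p$ \\ \hline
$80000$ & $11$ & $21$ & $2.59$ & $10.55$ & $10.46$ & $8700$ \\ \hline
$8700$ & $9$ & $23$ & $2.53$ & $8.43$ & $8.38$ & $6400$ \\ \hline
\end{tabular}
\end{center}
The last row is a contradiction.
\end{proof}

\appendix

\section{A Zero Estimate with the Best Possible Constant}
\label{app}

We prove Theorem~\ref{thm:zero}, and keep its hypotheses throughout. The plan is to carry
Nesterenko's determinant from Lemma~\ref{lem:Nest} over to dimension three, eliminating
$X_{2}$ and $Y$ together. Vandermonde's theorem is replaced by the following statement,
in which $z=(z_{1},z_{2})$.

\begin{prop}
\label{prop:interp}
Let $I_{0},\ldots,I_{L-1}$ be ideals of $\bbC[[z]]$, each of codimension at most $K$. If
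$L_{0}$ is large enough, then the vectors
$\left(\alpha^{\ell n}e^{x(n)\cdot z}\bmod I_{\ell}\right)_{\ell}$, for $n\in\cB$, span
$\bigoplus_{\ell}\bbC[[z]]/I_{\ell}$.
\end{prop}

We deduce this from an inequality for curves by means of a vanishing theorem, a route to
interpolation estimates taken by Fischler and Nakamaye \cite{FN}. Lemma~\ref{lem:curve}
is a simple case of the multiplicity argument of Philippon \cite{Phil}.

\subsection{Geometrical preliminaries}

Let $U_{1},U_{2},U_{3}$ be the coordinates on $(\bbC^{\times})^{3}$. We call the surfaces
$U^{b}=\text{constant}$ the \emph{leaves}. Their tangent planes are spanned by the
derivations $D_{1}$ and $D_{2}$ given by $D_{i}U^{n}=x_{i}(n)U^{n}$. The \emph{derivatives} of a
polynomial in $U$ are taken with respect to these. The points
$p_{\ell}=(\alpha_{1}^{\ell},\alpha_{2}^{\ell},\alpha_{3}^{\ell})$ lie on distinct leaves.
The substitution $U^{n}\mapsto\alpha^{\ell n}e^{x(n)\cdot z}$ sends $F$ to its Taylor series
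$F_{\ell}$ along the leaf at $p_{\ell}$, and turns $D_{i}$ into $\partial/\partial z_{i}$.
Let $\fm=(z_{1},z_{2})$. An ideal of codimension at most $K$ contains $\fm^{K}$.

\begin{lem}
\label{lem:thick}
Let $0<\eta\leq1/10$, let $K$ be large in terms of $\eta$, and put $j=\lceil\eta^{2}K\rceil$.
For each ideal $I\subseteq\bbC[[z]]$ of codimension at most $K$, there is an ideal $I'$ of
codimension at most $8\eta K^{2}$ whose elements have all their partial derivatives of
order at most $2j$ in $I$.
\end{lem}

\begin{proof}
Put $A=\bbC[[z]]/I$. There is an integer $k$ between $\eta K$ and $3\eta K$ such that
$q=\dim\fm^{k}A/\fm^{k+1}A\leq1/\eta$. Since $q\leq k$ for large $K$, the ideal $I$ contains
an element of order exactly $k$. After a linear change of variables, it involves
$z_{2}^{k}$. Then $\fm^{i+1}A=z_{1}\fm^{i}A+\fm^{i+2}A$ for all $i\geq k$. Hence $\fm^{k}A$ is
generated by $q$ elements over $\bbC[[z_{1}]]$. By the Cayley--Hamilton theorem, there is a
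series $f$, monic of degree $q$ in $z_{2}$, with $f\fm^{k}\subseteq I$.

The ideal $I'=f^{2j+1}\fm^{k+2j}+\fm^{K+2j}$ has the required property. Its codimension is at most
\[
q(2j+1)(K+2j)+(k+2j)^{2}\leq6\eta K^{2}+16\eta^{2}K^{2}\leq8\eta K^{2}.\qedhere
\]
\end{proof}

\begin{lem}
\label{lem:curve}
Let $C\subset(\bbC^{\times})^{3}$ be an irreducible curve that is not contained in a leaf,
and let $j\geq1$. Suppose that a non-zero polynomial $F$ of total degree at most $Q$
vanishes on $C$ with all its derivatives of order at most $2j$. Then $j\leq Q$, and $C$
lies on a surface of degree at most $(Q/j)^{2}$.
\end{lem}

\begin{proof}
Consider the irreducible factors $H$ of $F$ that vanish on $C$. If one has multiplicity
greater than $j$, then its degree is at most $Q/j$ and we are done. So suppose that none
does. Since $H=0$ is not a leaf, $H$ does not divide both $D_{1}H$ and $D_{2}H$. Hence some
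derivative of $F$ of order at most $j$ is not divisible by $H$. Let $F'$ be a general
linear combination of the derivatives of order at most $j$. Then $C$ is a component of
$F=F'=0$. At a general point $C$ is transverse to the leaves, so both $F$ and $F'$ have
multiplicity greater than $j$ along $C$. B\'ezout's theorem gives $j^{2}\deg C\leq Q^{2}$.
Finally, $C$ lies on a cone of degree at most $\deg C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interp}]
Let $\bP=(\bP^{1})^{3}$ and $\cL=\cO(R_{1},R_{2},R_{3})$. Let $\cI$ be the ideal sheaf, of
finite colength, defined by the conditions $F_{\ell}\in I_{\ell}$. It is enough to show that
$H^{1}(\bP,\cI\otimes\cL)=0$.

For an irreducible curve $C\subset\bP$, let $e(C)$ be the sum of the orders of $\cI$ on the
branches of $C$. We claim that
\begin{equation}
\label{eq:nef}
\cL\cdot C\geq3e(C).
\end{equation}
Granting this, let $\pi:\bP'\to\bP$ be a log resolution of $\cI$, with
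$\cI\cO_{\bP'}=\cO(-Z)$. By \eqref{eq:nef}, $\pi^{*}\cL-3Z$ is nef, so
$\pi^{*}(\cL-K_{\bP})-3Z$ is nef and big. The Kawamata--Viehweg theorem
\cite[Theorem~4.3.1]{Laz} says that the sum of the canonical divisor and a nef and big
divisor has no higher cohomology. Hence $H^{1}(\bP,\cJ\otimes\cL)=0$, where
$\cJ=\pi_{*}\cO(K_{\bP'/\bP}-3Z)$ is the multiplier ideal of $\cI^{3}$. In dimension $3$,
Skoda's theorem \cite[Theorem~9.6.21]{Laz} gives $\cJ\subseteq\cI$. Since $\cI/\cJ$ has
finite support, $H^{1}(\bP,\cI\otimes\cL)=0$.

It remains to prove \eqref{eq:nef}, and we may assume that $C$ passes through some $p_{\ell}$.

\vspace*{1.0mm}
$\bullet$ \emph{$C$ lies in a leaf.} Then it contains only one $p_{\ell}$. If $m$ is its
multiplicity there, then $e(C)\leq Km$. Put $|u|=\sum R_{i}|u_{i}|$. Choose a basis $u',u''$
of the lattice $\{u\in\bbZ^{3}:u\cdot b=0\}$ with $|u'|\leq|u''|\leq|u''+ku'|$ for all $k\in\bbZ$.
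For $u=c'u'+c''u''$, we have $|c''||u''|\leq2|u|$, and hence $|c'||u'|\leq3|u|$. By
\eqref{eq:width}, both $|c'|$ and $|c''|$ are at most $|u|/(3K)$.

For each place $v$ of $C$, the vector $u(v)=(\ord_{v}U_{i})_{i}$ lies in this lattice, and
$\cL\cdot C=\frac12\sum_{v}|u(v)|$. The coordinates $c'$ and $c''$ of $u(v)$ are the orders
at $v$ of two fixed monomials, which are coordinates on the leaf. One of these monomials
is not constant on $C$. Its degree on $C$ is at least $m$ and at most $(\cL\cdot C)/(3K)$.
This proves \eqref{eq:nef}.

\vspace*{1.0mm}
$\bullet$ \emph{$C$ does not lie in a leaf.} Call $F$ \emph{small} if $\deg_{U_{i}}F\leq R_{i}/3$
for each $i$. The small polynomials have total degree at most $MK$, are stable under the
$D_{i}$, and form a space of dimension greater than $\varepsilon K^{2}L/27$. Suppose that
\eqref{eq:nef} fails. Then every small polynomial that lies in $\cI$ at each point of $C$
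vanishes on $C$.

Apply Lemma~\ref{lem:thick} with $\eta=\varepsilon/216$. There is a small $F\neq0$ with
$F_{\ell}\in I_{\ell}'$ for all $\ell$. By Lemma~\ref{lem:curve}, $C$ lies on a surface $H=0$
of degree at most $g=\lceil M^{2}/\eta^{4}\rceil$. The function $\ell\mapsto H(p_{\ell})$ is a
non-trivial exponential sum with at most $(g+1)^{3}$ terms, and no ratio of two of its
bases is a root of unity. So, by Vandermonde's theorem, the set
$J=\{0\leq\ell<L:p_{\ell}\in C\}$ contains no arithmetic progression of length $(g+1)^{3}$.
By Szemer\'edi's theorem \cite{Sz}, such sets have density tending to $0$ as $L$ grows. Thus
$\card J\leq\varepsilon L/(675M^{2})$ if $L_{0}$ is large enough.

Now put $j=\lfloor MK\rfloor+1$. The requirement that $F_{\ell}\in\fm^{K+2j}$ for all $\ell\in J$
amounts to at most $25M^{2}K^{2}\card J\leq\varepsilon K^{2}L/27$ linear conditions. So some small
$F\neq0$ satisfies it. Its derivatives of order at most $2j$ lie in $\cI$ at each point of
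$C$, and so vanish on $C$. Lemma~\ref{lem:curve} gives $j\leq MK$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zero}}

Suppose that $P=\sum_{\ell}P_{\ell}(X_{1},X_{2})Y^{\ell}\neq0$ vanishes at all the points in
question. Proposition~\ref{prop:interp} is unaffected by a complex linear change of the
coordinates $x_{1},x_{2}$. So we may assume that $x_{1}$ separates the points of $x(\Sigma)$,
and that each non-zero $P_{\ell}$ has degree in $X_{2}$ equal to its total degree $d_{\ell}$.

Let $\cO$ be the valuation ring of $\bbC(X_{1})$ at infinity, and let $\cM_{\ell}$ be the
$\cO$-module generated by $P_{\ell}$ and all its partial derivatives. If $P_{\ell}\neq0$, then
$\cM_{\ell}$ spans over $\bbC(X_{1})$ the polynomials of degree at most $d_{\ell}$ in $X_{2}$. So
it is free of rank $d_{\ell}+1\leq K$. The map
\[
\bbC[[z]]\to\cM_{\ell}/X_{1}^{-1}\cM_{\ell},\qquad
f\mapsto f(\partial/\partial X_{1},\partial/\partial X_{2})P_{\ell},
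\]
is surjective. Its kernel $I_{\ell}$ is an ideal, because both partial derivatives preserve
$X_{1}^{-1}\cM_{\ell}$, and it has codimension at most $K$.

The translate $P_{n}=P(X+x(n),\alpha^{n}Y)$ lies in $\cM=\bigoplus_{\ell}\cM_{\ell}Y^{\ell}$. Its class
in $\cM/X_{1}^{-1}\cM$ is $\left(\alpha^{\ell n}e^{x(n)\cdot z}\bmod I_{\ell}\right)_{\ell}$. By
Proposition~\ref{prop:interp} and Nakayama's lemma, the $P_{n}$ with $n\in\cB$ generate $\cM$.
So some of them form a basis, over $\bbC(X_{1})$, of the span of the monomials
$X_{2}^{m}Y^{\ell}$ with $P_{\ell}\neq0$ and $m\leq d_{\ell}$.

The determinant of their coefficients is a non-zero polynomial in $X_{1}$, of degree at most
\[
\sum_{\ell}\sum_{m=0}^{d_{\ell}}(d_{\ell}-m)\leq K(K-1)L/2.
\]
For $\sigma\in\Sigma$, every $P_{n}$ with $n\in\cB$ vanishes at $(x(\sigma),\alpha^{\sigma})$. So at
$X_{1}=x_{1}(\sigma)$ the matrix of coefficients annihilates the non-zero vector
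$(x_{2}(\sigma)^{m}\alpha^{\ell\sigma})_{m,\ell}$. The determinant therefore has at least
$\card x(\Sigma)>K(K-1)L/2$ zeros, which is impossible. \qed

\end{document}
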